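\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\setlist{nosep}
\usepackage{hyperref}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\Qbar}{\overline{\mathbb Q}}
\newcommand{\PP}{\mathbb P}
\newcommand{\FF}{\mathbb F}
\newcommand{\CC}{\mathbb C}
\newcommand{\cE}{\mathcal E}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\disc}{disc}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Triv}{Triv}
\DeclareMathOperator{\MW}{MW}
\DeclareMathOperator{\Kum}{Kum}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\diag}{diag}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
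\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{Arithmetic and geometry of the Drell--Yan K3 surface\\ from a single elliptic fibration}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Besier, Festi, Harrison and Naskr\k{e}cki on the K3 surface of two-loop Drell--Yan scattering, with no use of a computer or of tables. One elliptic fibration yields the Picard lattice and an explicit Shioda--Inose structure. The level $160$ of the associated modular form is deduced from an elliptic curve over $\QQ(\sqrt2,\sqrt5)$ with good reduction everywhere.
\end{abstract}

\section{Introduction}\label{sec:Intro}

A Feynman integral is much easier to evaluate when the square roots in its differential equation can be removed by a change of variables. For the mixed electroweak--QCD corrections to Drell--Yan scattering~\cite{BDMS}, one such root leads to the surface
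\begin{equation}\label{eq:DY}
X_{DY}\colon\ w^2=4xy^2z(x-z)^2+(x+y)^2(xy+z^2)^2
\end{equation}
in $\PP(1,1,1,3)$. Besier, Festi, Harrison and Naskr\k{e}cki~\cite{BFHN} showed that it is birational to a K3 surface, so that the root cannot be removed, and they determined its main invariants. The purpose of this paper is to give a simpler proof of their main theorem.

We write $\NS(X)$ for the geometric Picard lattice of a K3 or abelian surface $X$, and $T_X$ for its transcendental lattice. The lattice $L(2)$ is $L$ with its form doubled. Geometric statements are over $\CC$ unless another field is named.

\begin{definition}[{\cite[Definition 6.1]{Mor}}]\label{d:SI}
A \emph{Shioda--Inose structure} on a K3 surface $S$ is a symplectic involution $\iota$ such that the minimal resolution $S'$ of $S/\iota$ is a Kummer surface and push-forward is a Hodge isometry $T_S(2)\cong T_{S'}$.
\end{definition}

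In the field $K=\QQ(\sqrt2,\sqrt5)$ put
\[
\beta_1=\tfrac12(1-4\sqrt2-3\sqrt5),\qquad \beta_2=\tfrac12(1+4\sqrt2-3\sqrt5).
\]
For $i=1,2$ consider the elliptic curves
\[
E_i\colon y^2=x(x^2-2x+\beta_i),\qquad E_i'\colon y^2=x(x^2-2x+1-\beta_i),
\]
and let $A$ be the quotient of $E_1\times E_2'$ by the point $\big((0,0),(0,0)\big)$ of order two.

\begin{theorem}[{cf.~\cite[Theorem 1.2]{BFHN}}]\label{t:Main}
\leavevmode
\begin{enumerate}[label=\textup{(\alph*)}]
\item The surface $X_{DY}$ is birational over $\QQ$ to a K3 surface $S$.
\item The lattice $\NS(S)$ has rank $19$, discriminant $24$ and discriminant group $(\ZZ/2\ZZ)^2\times\ZZ/6\ZZ$.
\item The involution given in the chart $z=1$ by $\iota(x,y,w)=(x,1/y,-w/y^2)$ is a Shioda--Inose structure on $S$, with Kummer surface $\Kum(A)$.
\item There is a newform $f$ of weight $2$, level $160$ and character $\epsilon=\left(\frac{10}{\cdot}\right)$ whose abelian variety $A_f$ is isogenous over $\QQ$ to the Weil restriction of a $K$-model of $E_1$. Over $\Qbar$, it is isogenous to $A\times A$.
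\end{enumerate}
\end{theorem}

\noindent The four parts are Proposition~\ref{p:Model} and Theorems~\ref{t:Pic}, \ref{t:SI} and~\ref{t:Modular}. The surface $A$ is isogenous to the product $E_1\times E_2$ named in~\cite{BFHN}, and Remark~\ref{r:Partner} explains why the product itself cannot serve in (c).

The proof in~\cite{BFHN} is the only earlier one known to us. It bounds the Picard number by machine computation of Weil polynomials at $31$ and $71$. It obtains the elliptic curves from a genus one fibration found by a computer search, after solving equations over a field of degree $24$. It then identifies $f$ through Hilbert modularity over $K$ and tables of Hilbert and classical newforms.

Here all of this is replaced by two observations. The first is that $S$ is the elliptic surface
\begin{equation}\label{eq:W}
\cE\colon\ Y^2=X(X+u)(X-uq),\qquad q=u^2+u-2,
\end{equation}
and that two M\"obius transformations exhibit it as a quotient of $\Kum(E_1\times E_2)$. The second is that a twist of $E_1$ has good reduction at every prime of $K$. This excludes complex multiplication, which bounds the Picard number, and it also determines the level. The $3$-isogeny $E_1\to E_2$ never has to be written down, because the lattices force it to exist.

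Several ingredients come from earlier work. The curves $E_i$, their twist by $1+\sqrt2$, and the use of heights to find the discriminant all appear in~\cite{BFHN}. The fibration by $x_1/x_2$ on a product Kummer surface is among those made explicit by Kuwata and Shioda~\cite{KS}. The computation in Proposition~\ref{p:Kummer} is a version of the geometric Clausen identity of Clingher, Doran and Malmendier~\cite{CDM}. Shioda--Inose structures given by $2$-torsion sections were studied by van Geemen and Sarti~\cite{vGS}, and we compare discriminants as Sch\"utt does in~\cite{Sch}. The lattice that we find for $T_S$ also occurs for Hessians of three-nodal cubics~\cite{DvG} and for quotients of the Ap\'ery--Fermi surfaces~\cite{BL}. The link between everywhere good reduction and newforms with quadratic character goes back to Shimura~\cite{Shi}, and we compute the level as in~\cite{GG}.

The Picard lattice is treated in Section~\ref{sec:Pic}, the Shioda--Inose structure in Section~\ref{sec:SI} and the modular form in Section~\ref{sec:Mod}. Subsection~\ref{ssec:Count}, which Theorem~\ref{t:Main} does not need, recovers the formula of~\cite{BFHN} for $|S(\FF_p)|$.

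\section{The K3 surface and its Picard lattice}\label{sec:Pic}

\subsection{Background on K3 surfaces and elliptic fibrations}

We use the following general facts. For the first three see~\cite[Sections 2--4]{Mor} and~\cite{SI}, and for the last see~\cite{SS}.
\begin{enumerate}[label=(F\arabic*)]
\item A primitive non-degenerate sublattice of a unimodular lattice and its orthogonal complement have canonically isomorphic discriminant groups.
\item A rational map $X\dashrightarrow X'$ of degree $2$ between K3 surfaces induces Hodge isometric embeddings $T_X(2)\hookrightarrow T_{X'}$ and $T_{X'}(2)\hookrightarrow T_X$ of finite index, by push-forward and pull-back. For an abelian surface $B$ there is a Hodge isometry $T_{\Kum(B)}\cong T_B(2)$.
\item K3 surfaces of Picard number at least $12$ with Hodge isometric transcendental lattices are isomorphic.
\item On an elliptic K3 surface, let $\Triv$ be the lattice spanned by the zero section $O$ and the fibre components. Then $\NS/\Triv$ is the Mordell--Weil group $\MW$. Its torsion injects into the component group of any additive fibre. The height of a section $P\ne O$ is $h(P)=4+2P\cdot O-\sum c_v(P)$, and a $2$-isogeny doubles heights. The term $c_v(P)$ is $0$ on the identity component. Elsewhere it is $1/2$ for $I_2$ and $1$ for $I_0^*$, while for $I_4^*$ it is $1$ on the near component and $2$ on the far ones. If $\MW$ has rank one and $R$ generates it modulo torsion, then
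\begin{equation}\label{eq:disc}
|\disc\NS|=|\disc\Triv|\cdot h(R)\,/\,|\MW_{\rm tors}|^2 .
\end{equation}
\end{enumerate}
We also need the standard $2$-isogeny~\cite[III.4.5, X.4.9]{Sil}. The quotient of $y^2=x(x^2+ax+b)$ by $(0,0)$ is $y^2=x(x^2-2ax+a^2-4b)$. The dual isogeny again has kernel $\langle(0,0)\rangle$, and it is the double cover obtained by adjoining $\sqrt x$. The map $(x,y)\mapsto x$, with $(0,0)\mapsto b$, is a homomorphism to the group of square classes, and it kills the image of the dual isogeny on rational points. In particular $E_i'\cong E_i/\langle(0,0)\rangle$.

\subsection{The elliptic fibration}

\begin{proposition}\label{p:Model}
The surface $X_{DY}$ is birational over $\QQ$ to the minimal elliptic surface $S$ with generic fibre~\eqref{eq:W}, and $\iota$ becomes translation by $(0,0)$. The surface $S$ is a K3 surface. Its singular fibres are $I_0^*$ at $u=0$, $I_4^*$ at $u=\infty$, and $I_2$ at the four roots of $q(q+1)$.
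\end{proposition}

\begin{proof}
Set $z=1$, $r=(y+1)^2/y$ and $s=(x-1)^2/x$. Division by $x^2y^2$ turns~\eqref{eq:DY} into $(w/xy)^2=(r+s)^2+4s$. Put
\[
u=\frac{s+4}{r},\quad v=\frac4r,\qquad
\xi_1=\frac{y-1}{y+1},\quad \xi_2=u\,\frac{x-1}{x+1},\quad \xi_3=\frac{w}{xyr}.
\]
These functions generate the function field. Since $s/r=u-v$, they satisfy
\[
\xi_1^2=1-v,\qquad \xi_2^2=u(u-v),\qquad \xi_3^2=(u+1)^2-(u+2)v .
\]
Let $C$ be the smooth projective curve over $\QQ(u)$ with these equations. It has the rational point $v=0$, $\xi=(1,u,u+1)$. It is a $(\ZZ/2\ZZ)^3$-cover of the $v$-line, and each non-trivial inertia element changes an odd number of the signs of the $\xi_i$. The group of even sign changes therefore acts freely. The quotient is $\cE$: for $X=u(u+2)(u-v)$ we have
\[
X=(u+2)\xi_2^2,\qquad X+u=u\xi_3^2,\qquad X-uq=u(u+2)\xi_1^2,
\]
and we take $Y=u(u+2)\xi_1\xi_2\xi_3$. Hence $C$ is an elliptic curve, and the even sign changes are the translations by $C[2]$. It follows that $\cE\cong C/C[2]\cong C$ as curves over $\QQ(u)$.

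The involution $\iota$ fixes $u,v,\xi_2$ and negates $\xi_1,\xi_3$, so it is translation by a point of order two. Geometrically, the cover $C/\iota\to\cE$ is given by $\sqrt X$, so this point is $(0,0)$.

The discriminant of~\eqref{eq:W} is $16u^6q^2(q+1)^2$, and the finite fibres can be read from the roots $0,-u,uq$. At infinity, with $t=1/u$ and $X$ multiplied by $t^4$, the roots become
\begin{equation}\label{eq:infty}
0,\qquad -t^3,\qquad t(1+t-2t^2),
\end{equation}
which gives $I_4^*$. The Euler number is $6+10+4\cdot2=24$, so $S$ is a K3 surface.
\end{proof}

The lattice $\Triv$ is the sum of a hyperbolic plane and the root lattice $D_8\oplus D_4\oplus A_1^4$. It has rank $18$ and discriminant group $(\ZZ/2\ZZ)^8$. The fibre $I_0^*$ shows that $\MW_{\rm tors}=\cE[2]$. The rational point of $C$ maps to the section
\[
P=\big(u^2(u+2),\ u^2(u+1)(u+2)\big).
\]

\begin{lemma}\label{l:Height}
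The section $P$ has height $3/2$, and it is not a proper multiple modulo torsion.
\end{lemma}

\begin{proof}
The coordinates of $P$ are polynomials of degrees at most $4$ and $6$, so $P\cdot O=0$. Among the finite singular fibres, $P$ passes through the singular point only at $u=0$ and $u=-2$. At infinity its abscissa is $t(1+2t)$. This agrees to first order with the third root in~\eqref{eq:infty}, so $P$ meets the near component. Thus $h(P)=4-1-\frac12-1=\frac32$. All heights lie in $\frac12\ZZ$, and $3/(2n^2)\notin\frac12\ZZ$ for $n\geq2$.
\end{proof}

\subsection{Two Kummer surfaces covering $S$}

Let $\phi=(1+\sqrt5)/2$. We have
\begin{equation}\label{eq:beta}
\beta_1\beta_2=\phi^{-4},\qquad (1-\beta_1)(1-\beta_2)=\phi^4,\qquad
\phi^2+\phi^{-2}=3,\qquad \phi^2-\phi^{-2}=\sqrt5 .
\end{equation}

\begin{lemma}\label{l:Quartic}
Let $a_1,a_2,c_1,c_2$ be distinct elements of a field of characteristic $0$, and let $k\neq0$. The curve $W^2=k(x-a_1)(x-a_2)(x-c_1)(x-c_2)$ is birational to $W^2=kZ(Z-p_1)(Z-p_2)$, where
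\[
p_1=(a_1-c_2)(a_2-c_1),\qquad p_2=(a_1-c_1)(a_2-c_2).
\]
\end{lemma}

\begin{proof}
Take $Z=(a_1-c_1)(a_1-c_2)\frac{x-a_2}{x-a_1}$. Then $Z-p_1=(a_1-a_2)(a_1-c_2)\frac{x-c_1}{x-a_1}$, and symmetrically for $Z-p_2$. So the two right-hand sides differ by a square factor.
\end{proof}

\begin{proposition}\label{p:Kummer}
Both $\Kum(E_1\times E_2)$ and $\Kum(E_1'\times E_2')$ have a rational map of degree $2$ to $S$.
\end{proposition}

\begin{proof}
Let $(b_1,b_2)$ be $(\beta_1,\beta_2)$ or $(1-\beta_1,1-\beta_2)$, and choose $\lambda_i$ with $(\lambda_i+\lambda_i^{-1})^2=4/b_i$. Throughout, constants and squares are absorbed into $W$. After rescaling the abscissae, the Kummer surface is
\[
W^2=\prod_{i=1,2}x_i(x_i-\lambda_i)(x_i-\lambda_i^{-1}).
\]
Put $\delta=\frac12\prod(\lambda_i+\lambda_i^{-1})$ and $\gamma=\frac12\prod(\lambda_i-\lambda_i^{-1})$. Then $(2/\delta)^2=b_1b_2$ and $(\gamma/\delta)^2=(1-b_1)(1-b_2)$. By~\eqref{eq:beta}, in either case the two numbers $(2\pm\gamma)^2$ are $9\delta^2$ and $5\delta^2$.

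With $t=x_1/x_2$ the equation becomes
\[
W^2=t(x_1-\lambda_1)(x_1-\lambda_1^{-1})(x_1-t\lambda_2)(x_1-t\lambda_2^{-1}).
\]
Apply Lemma~\ref{l:Quartic} over $\CC(t)$. The $p_j$ are $t(s-\delta\pm\gamma)$, where $s=t+1/t$. Writing $Z=2\delta tu$ and $m=\delta(2u+1)$, we obtain
\[
W^2=u(s-m-\gamma)(s-m+\gamma)
\]
in the variables $t,u,W$. The invariants of the involution $(t,W)\mapsto(1/t,-W)$ are generated by $u$, $s$ and $(t-1/t)W$. The quotient is therefore
\[
W^2=u(s-2)(s+2)(s-m-\gamma)(s-m+\gamma).
\]
Now apply Lemma~\ref{l:Quartic} over $\CC(u)$. The $p_j$ are $m^2-(2\pm\gamma)^2$, that is, $4\delta^2q$ and $4\delta^2(q+1)$. After rescaling $Z$ we reach $W^2=uZ(Z-q)(Z-q-1)$, and $X=u(q-Z)$ gives~\eqref{eq:W}.
\end{proof}

\subsection{An elliptic curve with good reduction everywhere}

Let $\eta=1+\sqrt2$, and consider the following quadratic twist of $E_1$ over $K$:
\[
E\colon\ y^2=F(x),\qquad F(x)=x^3-2\eta x^2+\eta^2\beta_1x .
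\]

\begin{lemma}\label{l:Good}
\leavevmode
\begin{enumerate}[label=\textup{(\alph*)}]
\item Every quadratic extension of $K$ ramifies at some finite prime.
\item The curve $E$ has good reduction at every finite prime of $K$.
\item The curve $E$ has no complex multiplication.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) We use an argument of Iwasawa~\cite{Iwa}. Let $L$ be the maximal abelian $2$-extension of $K$ that is unramified at all finite primes. It is Galois over $\QQ(\sqrt5)$, and the Galois group is a $2$-group. The only finite prime of $\QQ(\sqrt5)$ that ramifies in $L$ is $(2)$, with inertia groups of order two. If $L\ne K$, such an inertia group is a proper subgroup, so it lies in a normal subgroup of index two. This gives a quadratic extension of $\QQ(\sqrt5)$ unramified at all finite primes. But $\QQ(\sqrt5)$ has narrow class number one.

(b) The number $\beta_1=2-3\phi-2\sqrt2$ is integral and $\beta_1(1-\beta_1)=-(3+\sqrt{10})^2$. Hence $\beta_1$ and $1-\beta_1$ are units, as is $\eta$. From $\eta^2\beta_1=-2-9\phi-2\sqrt2(1+3\phi)$ we get
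\[
\tfrac12F(2x+\phi-1)=4x^3+(6\phi-10-4\sqrt2)x^2+(8-16\phi+2\sqrt2-10\sqrt2\phi)x+\phi-7-4\sqrt2 .
\]
Equating this with $\big(2y+\phi(\sqrt2x+1)\big)^2$ gives the integral model
\[
y^2+\phi(\sqrt2x+1)y=x^3+(\phi-3-\sqrt2)x^2+(2-4\phi-3\sqrt2\phi)x-2-\sqrt2
\]
of $E$. The original discriminant $64\eta^6\beta_1^2(1-\beta_1)$ has been divided by $(\sqrt2)^{12}$, so the new one is a unit.

(c) Otherwise $\Gal(\Qbar/K)$ acts on the CM field through a quadratic character, which is non-trivial because $K$ is real. Endomorphisms act faithfully on every Tate module, so by (b) this character is unramified at all finite primes. This contradicts (a).
\end{proof}

\subsection{The geometric Picard lattice}

\begin{theorem}\label{t:Pic}
The lattice $\NS(S)$ has rank $19$, discriminant $24$ and discriminant group $(\ZZ/2\ZZ)^2\times\ZZ/6\ZZ$. Moreover, $\Hom(E_1,E_2)\cong\ZZ$.
\end{theorem}

\begin{proof}
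By Lemma~\ref{l:Height}, Proposition~\ref{p:Kummer} with (F2), and Lemma~\ref{l:Good}(c),
\[
19\le\rk\NS(S)=\rk\NS(\Kum(E_1\times E_2))=18+\rk\Hom(E_1,E_2)\le19 .
\]
Hence $P$ generates $\MW$ modulo torsion, and~\eqref{eq:disc} gives the discriminant $2^8\cdot\frac32/4^2=24$.

The primitive closure of $\Triv$ contains $\Triv$ with index $4$. Its discriminant group is a subquotient of $(\ZZ/2\ZZ)^8$ of order $2^4$, hence is $(\ZZ/2\ZZ)^4$. Its orthogonal complement in $H^2(S,\ZZ)$ has rank $4$, so by (F1) the Gram matrix of the complement has elementary divisors $2,2,2,2$. Thus all products in the complement are even, and the same holds in its sublattice $T_S$. Since $T_S$ has rank $3$ and discriminant $\pm24$, its elementary divisors are $2,2,6$. Now apply (F1) again.
\end{proof}

\section{Construction of the Shioda--Inose structure}\label{sec:SI}

We first show that $T_S\cong T_A$, and then that $\iota$ doubles the form on $T_S$. The Hodge structure of a transcendental lattice is recorded by its \emph{period map} to $\CC$, the pairing with a holomorphic $2$-form. This map is injective and well defined up to a scalar.

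\subsection{The abelian surface}

For $\omega$ in the upper half plane, write $E(\omega)=\CC/(\ZZ+\ZZ\omega)$.

\begin{lemma}\label{l:Periods}
Suppose that $\omega$ is not quadratic, and let $n\ge1$ and $\theta\in\{0,\frac12\}$. Let $B$ be the quotient of $\CC^2$ by the lattice with basis
\[
e_1=(1,0),\quad e_2=(\omega,0),\quad e_3=(0,1),\quad e_4=(\theta,n\omega).
\]
Then $T_B=\{(a,b,c)\in\ZZ^3:\theta c\in\ZZ\}$, with form $2nb^2-2ac$ and period $a+2nb\omega+nc\omega^2$.
\end{lemma}

\begin{proof}
Identify $H^2(B,\ZZ)$ with $H_2(B,\ZZ)$, which has the basis $e_{ij}=e_i\wedge e_j$. The non-zero products are $e_{12}\cdot e_{34}=e_{14}\cdot e_{23}=1$ and $e_{13}\cdot e_{24}=-1$. The periods $\det(e_i,e_j)$ of $e_{12},e_{13},e_{14},e_{23},e_{24},e_{34}$ are $0,1,n\omega,\omega,n\omega^2,-\theta$. The kernel $\NS(B)\otimes\QQ$ of the period map is thus spanned by $e_{12}$, $e_{34}+\theta e_{13}$ and $e_{14}-ne_{23}$. Its orthogonal complement consists of the classes
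\[
a\,e_{13}+b\,(e_{14}+ne_{23})+c\,(e_{24}+\theta e_{12}).\qedhere
\]
\end{proof}

\begin{proposition}\label{p:TA}
For some $\omega$, the curves $E_1,E_1',E_2,E_2'$ are isomorphic to $E(\omega)$, $E(2\omega)$, $E(3\omega)$, $E(6\omega)$ respectively. There is a Hodge isometry $T_S\cong T_A$.
\end{proposition}

\begin{proof}
By Proposition~\ref{p:Kummer} and (F2), there are Hodge isometric embeddings of $T_S$ into $M=T_{E_1\times E_2}$ and into $M'=T_{E_1'\times E_2'}$. A generator $\varphi$ of $\Hom(E_1,E_2)$ is a cyclic isogeny, say of degree $n$. Lemma~\ref{l:Periods} with $\theta=0$ shows that the discriminant group of $M$ is cyclic of order $2n$. That of $T_S$ is not cyclic, so $T_S\ne M$. The equation $24=2n\,[M:T_S]^2$ then forces $n=3$ and $[M:T_S]=2$. In the same way, $\Hom(E_1',E_2')$ has a generator of degree $3$.

The composite $E_1'\to E_1\xrightarrow{\varphi}E_2\to E_2'$ has degree $12$. It is therefore twice a generator, and it kills $E_1'[2]$. The image of $E_1'[2]$ in $E_1$ is $\langle(0,0)\rangle$, so $\varphi(0,0)=(0,0)$. Choose $E_1\cong E(\omega)$ so that $(0,0)$ and $\ker\varphi$ together generate $\langle\frac16\rangle$. This gives the first statement.

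The point $(0,0)$ is $\frac12$ on $E_1=E(\omega)$. On $E_2'=E(6\omega)$ it is $3\omega$, since it generates the kernel of $E_2'\to E_2$. So $A$ is the surface of Lemma~\ref{l:Periods} with $n=3$ and $\theta=\frac12$. Let $V=\QQ^3$, with form $6b^2-2ac$ and period $a+6b\omega+3c\omega^2$. The lemma realises all three lattices inside $V$:
\[
M=\ZZ\oplus\ZZ\oplus\ZZ,\qquad M'=\tfrac12\ZZ\oplus\ZZ\oplus2\ZZ,\qquad T_A=\ZZ\oplus\ZZ\oplus2\ZZ=M\cap M' .
\]
For $M'$ we have applied it to $2\omega$ and used the isometry $(a,b,c)\mapsto(a/2,b,2c)$, which halves all periods.

The two embeddings of $T_S$ in $V$ differ by a Hodge isometry $g$ of $V$. Since $\dim V$ is odd, $g$ has a rational eigenvector with eigenvalue $\pm1$. As $g$ multiplies the injective period map by a scalar, $g=\pm1$. The two embeddings thus have the same image, which lies in $M\cap M'=T_A$. Both this image and $T_A$ have index $2$ in $M$, so they are equal.
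\end{proof}

\subsection{The quotient by the involution}

\begin{theorem}\label{t:SI}
The involution $\iota$ is a Shioda--Inose structure on $S$, and the minimal resolution $S'$ of $S/\iota$ is isomorphic to $\Kum(A)$.
\end{theorem}

\begin{proof}
Being a translation, $\iota$ is symplectic. The K3 surface $S'$ has generic fibre
\[
\cE'=\cE/\langle(0,0)\rangle\colon\ Y^2=X\big(X^2+2u(q-1)X+u^2(q+1)^2\big),
\]
with discriminant $-256u^6q(q+1)^4$. Its reducible fibres are $I_0^*$ at $0$, $I_2^*$ at $\infty$ and $I_4$ at the two roots of $q+1$. So $|\disc\Triv|=4^4$. The torsion embeds in $(\ZZ/2\ZZ)^2$, and it has order $2$ because $q$ is not a square.

Let $R$ generate $\cE'(\CC(u))$ modulo torsion. Its image under the dual isogeny is $kP+Q$, with $k\neq0$ and $Q\in\cE[2]$, and this image has trivial square class. The classes of the points of $\cE[2]$ are $1,q,u,uq$, while the class of $P$ is $u+2$. Hence $k$ is even, and $h(R)=\frac12k^2h(P)\ge3$. By~\eqref{eq:disc},
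\[
|\disc T_{S'}|\ \ge\ 4^4\cdot3/2^2\ =\ 192\ =\ |\disc T_S(2)| .
\]
So the push-forward $T_S(2)\hookrightarrow T_{S'}$ is onto. Proposition~\ref{p:TA} now gives Hodge isometries $T_{S'}\cong T_A(2)\cong T_{\Kum(A)}$, and (F3) concludes the proof.
\end{proof}

\begin{remark}\label{r:Partner}
In~\cite[Section 5]{BFHN} the Kummer surface of the Shioda--Inose structure is given as $\Kum(E_1\times E_2)$. This holds only up to isogeny. Definition~\ref{d:SI} would require $T_S\cong T_{E_1\times E_2}$, and the discriminant groups of these lattices have orders $24$ and $6$. The statement of~\cite[Theorem 1.2]{BFHN} is not affected.
\end{remark}

\section{The modular form}\label{sec:Mod}

\subsection{Computation of the level}

We use the following general results.
\begin{enumerate}[label=(M\arabic*)]
\item Let $B$ be an abelian variety over $\QQ$ such that $\End_\QQ(B)\otimes\QQ$ is a number field of degree $\dim B$. Then $B$ is isogenous over $\QQ$ to $A_{f_0}$ for a newform $f_0$ of weight $2$ (\cite[Theorem 4.4]{Rib}, \cite[Corollary 10.2]{KW}).
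\item The level $N$ of $f_0$ agrees, away from $\ell$, with the conductor of each of its $\ell$-adic representations. In particular $A_{f_0}$ has conductor $N^{\dim A_{f_0}}$ (\cite{Car}).
\item If an elliptic curve over a number field $K$ has good reduction everywhere, then its Weil restriction to $\QQ$ has conductor $(\disc K)^2$ (\cite[Proposition 1]{Mil}).
\end{enumerate}
Let $\sigma,\tau\in\Gal(K/\QQ)$ change the sign of $\sqrt2$ only and of $\sqrt5$ only, respectively. Write $\chi_D$ for the quadratic character of discriminant $D$, so that $\epsilon=\chi_8\chi_5$.

\begin{theorem}\label{t:Modular}
Let $E^{(-1)}$ be the twist of $E$ by $-1$. There is a newform $f$ of weight $2$, level $160$ and character $\epsilon$ such that $A_f$ is isogenous over $\QQ$ to $\Res_{K/\QQ}E^{(-1)}$. Over $\Qbar$, it is isogenous to $A\times A$.
\end{theorem}

\begin{proof}
The conjugates of $E$ by $\sigma,\tau,\sigma\tau$ are twists of $E_2,E_2',E_1'$. By Proposition~\ref{p:TA}, the groups $\Hom({}^gE,E)\cong\ZZ$ have generators $\mu_\sigma,\mu_\tau,\mu_{\sigma\tau}$ of degrees $3,6,2$. Put $\mu_1=\mathrm{id}$. The Galois action on each of these groups is by a character of order at most two, unramified at all finite primes. By Lemma~\ref{l:Good}(a), every $\mu_g$ is thus defined over $K$.

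Define $c(g,h)\in\ZZ$ by $\mu_g\circ{}^g\mu_h=c(g,h)\mu_{gh}$, and let $B=\Res_{K/\QQ}E$. The algebra $\End_\QQ(B)\otimes\QQ=\bigoplus_g\Hom({}^gE,E)\otimes\QQ$ has a basis $[g]$ with $[g][h]=c(g,h)[gh]$; see~\cite[Section 6]{Rib}. Comparing degrees gives
\[
c(\sigma,\sigma)=\pm3,\qquad c(\tau,\tau)=\pm6,\qquad c(\sigma,\tau)/c(\tau,\sigma)=\pm1 .
\]
We claim that the last sign is $+$. Fix an invariant differential $\nu$ on $E$ over $K$, and write $\mu_g^*\nu=m_g\cdot{}^g\nu$ with $m_g\in K^*$. Then $m_g\,g(m_h)=c(g,h)m_{gh}$. The prime $\mathfrak p=(\sqrt5)$ of $K$ is Galois stable, and $\tau$ acts trivially on its residue field $\FF_{25}$. The relations $m_\sigma\sigma(m_\sigma)=\pm3$ and $m_\tau\tau(m_\tau)=\pm6$ show that $m_\sigma$ and $m_\tau$ are units at $\mathfrak p$, and that $m_\tau^2\equiv\pm1$. Hence $m_\tau$ reduces into $\FF_5$, and
\[
\frac{c(\sigma,\tau)}{c(\tau,\sigma)}=\frac{m_\sigma}{\tau(m_\sigma)}\cdot\frac{\sigma(m_\tau)}{m_\tau}\equiv1\pmod{\mathfrak p}.
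\]
This proves the claim. The algebra is therefore a quartic field $\QQ(\sqrt{\pm3},\sqrt{\pm6})$. By (M1), $B$ is isogenous to some $A_{f_0}$. By (M2) and (M3), the level of $f_0$ satisfies $N^4=1600^2$, so $N=40$.

Let $\rho$ be a $3$-adic representation of $f_0$. Since $B$ has good reduction over $K$, the inertia groups at $2$ and $5$ act through their images in $\Gal(K/\QQ)$. These have order two, with non-trivial characters $\chi_8$ and $\chi_5$. As $N=40$, the restrictions of $\rho$ to inertia are $1\oplus\chi_8$ and $1\oplus\chi_5$. In particular $f_0$ has character $\epsilon$.

Let $f$ be the newform attached to $f_0\otimes\chi_{-4}$. It has the same character, and the same inertia action at $5$. At $2$ inertia acts by $\chi_{-4}\oplus\chi_{-8}$. Its level is thus $4\cdot8\cdot5=160$. The variety $A_f$ is isogenous to the twist of $B$ by $-1$, which is $\Res_{K/\QQ}E^{(-1)}$. Over $\Qbar$, both this variety and $A\times A$ are isogenous to $E^4$.
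\end{proof}

This completes the proof of Theorem~\ref{t:Main}.

\begin{remark}
The curve $E^{(-1)}\colon y^2=x^3+2\eta x^2+\eta^2\beta_1x$ is the one called $E_{256.1-i2}$ in~\cite{BFHN}. So $f$ is, up to Galois conjugation, the newform of that paper.
\end{remark}

\subsection{An application: counting points}\label{ssec:Count}

The following formula is also due to~\cite{BFHN}. The only point left to settle is a quadratic character, which we read from the discriminant group.

\begin{proposition}
For every prime $p\ge7$,
\[
|S(\FF_p)|=1+\big(18+\chi_5(p)\big)p+a_p(f)^2-\epsilon(p)p+p^2 .
\]
\end{proposition}

\begin{proof}
The lattice $\NS(S)$ is generated by $P$, the torsion sections and the fibre components. The torsion sections are rational and meet all simple components of the additive fibres. So all generators are defined over $\QQ$, except the components over $q=-1$. Let $\Theta_\pm$ be the two non-identity components there. Galois acts through $\Gal(\QQ(\sqrt5)/\QQ)$, by the reflection in the class $\Theta_+-\Theta_-$ of square $-4$. Its trace is $18+\chi_5$, and it acts trivially on the $3$-part of the discriminant group. By (F1), it also acts trivially on the discriminant group of
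\[
H=T_S\otimes\ZZ_3\subset H^2_{\text{\'et}}(S_{\Qbar},\ZZ_3(1)).
\]

Let $\Lambda$ be the $3$-adic Tate module of $E$. Let $\Lambda'\subset\Lambda$ be the image of the Tate module of ${}^\sigma E$ under $\mu_\sigma$, and choose a basis with $\Lambda=\langle e,e'\rangle$ and $\Lambda'=\langle e,3e'\rangle$. Since $T_S$ has index $2$ in $T_{E_1\times E_2}$, the K\"unneth formula identifies $H$ with the traceless elements of $\Hom(\Lambda',\Lambda)$. These are the matrices
\[
\begin{pmatrix}b&a/3\\ c&-b\end{pmatrix},\qquad a,b,c\in\ZZ_3,
\]
and the form is a unit multiple of $3b^2+ac$. The identification is equivariant for an open subgroup of $G=\Gal(\Qbar/\QQ)$. The discriminant group is generated by $\frac13\diag(1,-1)$.

Let $\psi$ be the determinant of the action of $G$ on $H$. We have three homomorphisms from $G$ to $\mathrm{SO}_3=\mathrm{PGL}_2$. They are given by $H\otimes\psi$, by the $3$-adic representation $\rho_f$, and by the operators $h_g=\mu_g\circ g$ on $\Lambda\otimes\QQ_3$. In suitable bases they agree on an open normal subgroup. Its image is open in $\mathrm{PGL}_2(\QQ_3)$ because $E$ has no complex multiplication~\cite[IV.2.2]{Ser}, so it has trivial centraliser. Hence the three homomorphisms are equal, and $H\otimes\Qbar_3\cong\psi\otimes\Ad^0\rho_f$.

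If $\epsilon(g)=1$, then $\deg\mu_g$ is prime to $3$ and $h_g$ preserves $\Lambda$ and $\Lambda'$. Conjugation by such a matrix fixes $\diag(1,-1)$ modulo $3H$. If $\epsilon(g)=-1$, then $h_g$ exchanges the two lattices up to scalars. It is then a matrix of the previous kind times $\left(\begin{smallmatrix}0&1\\3&0\end{smallmatrix}\right)$, and the latter negates $\diag(1,-1)$. So $G$ acts on the discriminant group by $\psi\epsilon$, which gives $\psi=\epsilon$.

For $p\ge7$ the six singular fibres of~\eqref{eq:W} stay distinct and keep their types modulo $p$, so $S$ has good reduction. The trace of Frobenius on $H(-1)$ is
\[
p\,\epsilon(p)\left(\frac{a_p(f)^2}{\epsilon(p)p}-1\right)=a_p(f)^2-\epsilon(p)p ,
\]
and the Lefschetz trace formula gives the result.
\end{proof}

\end{document}
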